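\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathcal S}

\title{Uniform estimates for paraproducts and multilinear multipliers by summation by parts.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bernicot's uniform estimates, on Lebesgue and Hardy spaces, for multilinear multipliers whose frequency variables are dilated independently. The proof inserts the functions one at a time by a summation by parts, and uses only classical linear inequalities. It also gives a necessary and sufficient condition for uniformity when the target exponent is finite.
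\end{abstract}

\section{Introduction}

Our aim is to give a short proof of the main theorem of F.~Bernicot in \cite{B}. We begin with the operators that motivate it. Given integers $M_1,\dots,M_n$, consider the paraproduct
\begin{equation}\label{para}
\Pi(f_1,\dots,f_n):=\sum_{k\in\Z}\ \prod_{i=1}^n \pi^i_k*f_i ,
\end{equation}
where $\widehat{\pi^i_k}$ is a normalized bump function on the ball $\{\xi\in\R^d:|\xi|\le 2^{k+M_i}\}$ and, for each $k$, one of the $n$ bumps vanishes at the origin. One looks for bounds that do not depend on the shifts $M_i$. Throughout the paper the exponents are related by
$$\frac1p=\frac1{p_1}+\dots+\frac1{p_n}.$$

Paraproducts go back to R.~Coifman and Y.~Meyer \cite{CM} and to J.-M.~Bony \cite{Bony}. The basic uniform result is due to C.~Muscalu, T.~Tao and C.~Thiele, who state it for $d=1$ and prove it by an induction on graphs.

\begin{thm}[\cite{MTT}]
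If $1<p_1,\dots,p_n,p<\infty$, then $\Pi$ maps $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$ with a bound independent of $M_1,\dots,M_n$.
\end{thm}

X.~Li \cite{Li} reached $p>1/2$ in the bilinear case by time-frequency analysis. Recently J.~Guo, X.~Li and G.~Zhan \cite{GLZ} treated $p_i>1$ and $p>1/n$ for paraproducts on the line whose scales grow at different rates.

The theorem of \cite{B} covers all exponents $0<p_i\le\infty$ and general multipliers
$$T_\sigma(f_1,\dots,f_n)(x):=\frac1{(2\pi)^{dn}}\int_{\R^{dn}} e^{ix\cdot(\xi_1+\dots+\xi_n)}\sigma(\xi)\prod_{i=1}^n\widehat{f_i}(\xi_i)\,d\xi ,$$
defined at first for $f_i\in\s(\R^d)$. Let $\lambda_1,\dots,\lambda_n$ be nonzero reals. The symbol is smooth away from the origin and satisfies, for all $m=(m_1,\dots,m_n)\in(\N^d)^n$,\footnote{In the arXiv version of \cite{B}, the index $n$ is twice misprinted as $n-1$ in this condition.}
\begin{equation}\label{symbol}
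\left|\partial_{\xi_1}^{m_1}\cdots\partial_{\xi_n}^{m_n}\sigma(\xi)\right|\le A_m\,\frac{\prod_{i}|\lambda_i|^{|m_i|}}{\left(\sum_i|\lambda_i\xi_i|\right)^{|m|}},\qquad |m|:=\sum_i|m_i| .
\end{equation}
The paraproduct (\ref{para}) is of this kind with $\lambda_i=2^{-M_i}$. We set
$$R(\lambda):=\frac{\max_i|\lambda_i|}{\min_i|\lambda_i|}\qquad\text{and, if } p<\infty,\qquad
\kappa(\lambda):=\frac{\max_i|\lambda_i|}{\max\{|\lambda_i|:\ p_i<\infty\}} .$$
We write $H^r$ for the Hardy space, and $L^\infty_c$ for the compactly supported elements of $L^\infty$. We will prove the following form of \cite[Theorem 1.3]{B}.

\begin{thm}\label{main}
Let $\sigma$ satisfy (\ref{symbol}) and let $0<p_1,\dots,p_n\le\infty$. Then $T_\sigma$ extends to a bounded operator from $F_1\times\dots\times F_n$ to $G$ in each of these cases:
\begin{itemize}
\item[(i)] $p<\infty$ and $G=L^p$, with $F_i=H^{p_i}$ if $p_i<\infty$ and $F_i=L^\infty_c$ if $p_i=\infty$;
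\item[(ii)] $p<\infty$ and $G=L^{p,\infty}$, with $F_i=L^1$ if $p_i=1$ and the other $F_i$ as in (i);
\item[(iii)] $p=\infty$ and $G=BMO$, with $F_i=L^\infty_c$ for every $i$.
\end{itemize}
Part 1): The norm is at most $C\kappa(\lambda)^\beta$ in cases (i) and (ii), and at most $CR(\lambda)^\beta$ in case (iii). Here $\beta$ depends only on $d$, $n$ and the $p_i$, and $C$ depends only on these and on finitely many $A_m$.

\smallskip\noindent
Part 2): Let $p<\infty$. For every sequence of parameters $\lambda$ with $\kappa(\lambda)\to\infty$, there are symbols satisfying (\ref{symbol}) with fixed constants $A_m$ for which the norms in (i) and (ii) tend to infinity.
\end{thm}

\begin{rem}\label{compare}
The statement in \cite{B} uses the sum $\gamma$ of the $1/p_j$ over the indices with $|\lambda_j|\simeq\max_i|\lambda_i|$. It asserts uniformity if a) all $p_i$ are finite or b) $\gamma\ge1/2$, a bound in terms of $R(\lambda)$ otherwise, and the failure of uniformity if $p<\infty$ and $\gamma=0$. Now $\gamma>0$ means exactly that $\kappa(\lambda)\simeq1$, and $\kappa(\lambda)\le R(\lambda)$. So Theorem \ref{main} contains all these assertions. It also gives uniformity in the remaining range $0<\gamma<1/2$.
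\end{rem}

\begin{rem}
For fixed $\lambda$ the boundedness is known from multilinear Calder\'on--Zygmund theory \cite{CM,GK,GT}. We do not use that theory.
\end{rem}

The idea is to order the functions by increasing frequency and to build the sequence $\big(\prod_i\pi^i_k*f_i\big)_k$ one factor at a time. We keep control of two quantities, the square function of the sequence and the maximal function of its partial sums. A summation by parts shows that both survive multiplication by a new factor. This step only requires the new frequencies to lie above the old ones. The size of the gap never enters, which is why the bounds are uniform.

In \cite{B}, finite exponents are handled by wavelet expansions. Infinite exponents need a second argument, which perturbs the $(L^\infty)^{n-1}\times L^2$ theorem of \cite{CM} and then uses kernel estimates and atoms in one variable after another. Here Lemma \ref{holder} and Proposition \ref{step} replace both arguments, and no graphs or tiles are needed.

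The separate ingredients have known sources. The closest earlier argument is that of \cite{MTT}, which also runs an induction on the number of functions through maximal paraproducts. Telescoping sums, and the splitting of a bump into a standard bump and a mean zero one, are used in \cite{MTT,Li}. Our summation by parts is the discrete product formula for martingales. Hardy space theory is applied to paraproducts with $p<1$ in \cite{B,GHKM}, and the treatment of maximal sums in Proposition \ref{step}(a) is found in \cite{MTT} for $p>1$ and in \cite[Section 2.1]{GLZ} for all $p$. The endpoint case of Lemma \ref{holder} is a discrete form of the multiplication of tent spaces \cite{CMS,CV}. We prove it by a variant of a device of M.~Frazier and B.~Jawerth \cite{FJ} (see also \cite{Park}), replacing their large subsets of cubes by a weight of the kind used in Bellman function proofs of Carleson's embedding. What we contribute is the single induction step that covers all exponents.

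\medskip
Section \ref{sec:model} collects the linear tools, defines the model operators and proves Part 2). Section \ref{sec:parts}, the core of the paper, estimates the model operators. Section \ref{sec:weak} derives weak type bounds from strong ones. Section \ref{sec:decomp} expands a multiplier into model operators and concludes.

\section{Notation and model operators.}\label{sec:model}

For a function $\zeta$ on $\R^d$ and $k\in\Z$ we put $\zeta_k(x):=2^{kd}\zeta(2^kx)$ and
$$c_K(\zeta):=\sup_{|\alpha|\le K}\ \sup_{x}\ (1+|x|)^K|\partial^\alpha\zeta(x)| .$$
The integer $K$ is large. It depends only on $d$, $n$ and the exponents, as do the constants implied by $\lesssim$. The spectrum of a function is the support of its Fourier transform.

Fix $\Phi\in\s(\R^d)$ with $0\le\widehat\Phi\le1$, $\widehat\Phi(\xi)=1$ for $|\xi|\le1$ and $\widehat\Phi(\xi)=0$ for $|\xi|\ge2$. Let $\Psi:=\Phi-\Phi_{-1}$, whose spectrum lies in $\{1/2\le|\xi|\le2\}$. For $0<r<\infty$ we use the quasi-norm
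$$\|f\|_{H^r}:=\|f^*\|_r,\qquad f^*:=\sup_{t>0}\left|t^{-d}\Phi(\cdot/t)*f\right| .$$
It is equivalent to the square function quasi-norm used in \cite{B}, and to $\|f\|_r$ when $r>1$. By convention $H^\infty:=L^\infty$.

A \emph{finite sequence} is a family $g=(g_k)_{k\in\Z}$ of bounded continuous functions, all but finitely many of them zero. For sequences the subscript is only an index. We write $\|g\|_{L^r(\ell^a)}$ for the $L^r$ quasi-norm of $x\mapsto\|(g_k(x))_k\|_{\ell^a}$.

We need five classical linear facts. Let $\zeta,\theta\in\s(\R^d)$ with $\int\theta=0$.
\begin{itemize}
\item[(A)] For $0<r\le\infty$, \ $\|(\zeta_k*f)_k\|_{L^r(\ell^\infty)}\lesssim c_K(\zeta)\|f\|_{H^r}$.
\item[(B)] For $0<r<\infty$, \ $\|(\theta_k*f)_k\|_{L^r(\ell^2)}\lesssim c_K(\theta)\|f\|_{H^r}$.
\item[(C)] If $0<r<\infty$ and $h$ is a finite sequence such that $h_k$ has spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, then $\|\sum_kh_k\|_{H^r}\lesssim\|h\|_{L^r(\ell^2)}$.
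\item[(D)] For a cube $Q$ of side $2^{-k}$, \ $\int_Q\sum_{j\ge k}|\theta_j*f|^2\lesssim c_K(\theta)^2\|f\|_\infty^2|Q|$.
\item[(E)] The Hardy--Littlewood operator $M_{HL}$, applied termwise, is bounded on $L^r(\ell^a)$ for $1<r,a<\infty$.
\end{itemize}
Fact (A) is the grand maximal theorem \cite{FS2}, \cite[Chapter III]{Stein}. Facts (B) and (C) are the two directions of Littlewood--Paley theory in $H^r$; see \cite[Chapter 2]{Gra} and \cite{Triebel}. Fact (D) is the Carleson measure estimate \cite[Chapter IV]{Stein}, and (E) is the Fefferman--Stein inequality \cite{FS1}.

\begin{df}\label{model}
Let $M_1,\dots,M_n$ be integers with $M_{i+1}\ge M_i+4$. Let $\phi^1,\dots,\phi^n\in\s(\R^d)$ have spectrum in $\{|\xi|\le2\}$, and suppose that one of them, $\phi^l$, has spectrum in $\{1/2\le|\xi|\le2\}$. For a finitely supported function $L$ on $\Z$, the associated \emph{model operator} is
$$\Pi_{M,L}(f_1,\dots,f_n):=\sum_{k\in\Z}L(k)\prod_{i=1}^n\phi^i_{k+M_i}*f_i .$$
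\end{df}

We dispose of the negative statement first. As in the bilinear example of \cite[Section 2]{B}, the operator degenerates to a singular integral acting on $L^\infty$.

\begin{proof}[Proof of Theorem \ref{main}, Part 2)]
Write $\kappa=\kappa(\lambda)$. After splitting the sequence into finitely many subsequences, renumbering and rescaling $\lambda$, we may assume that $|\lambda_1|=\max_i|\lambda_i|=1$ and $\kappa>1$. Then $p_1=\infty$, and $|\lambda_i|\le1/\kappa$ whenever $p_i<\infty$. Fix a unit vector $e\in\R^d$ and let
$$\sigma(\xi):=\mu(|\lambda_1|\xi_1,\dots,|\lambda_n|\xi_n),\qquad \mu(\eta):=\frac{e\cdot\eta_1}{(|\eta_1|^2+\dots+|\eta_n|^2)^{1/2}} .$$
Since $\mu$ is homogeneous of degree $0$ and smooth away from $0$, condition (\ref{symbol}) holds with fixed constants.

Fix $v\in C_c^\infty$ with $v(0)=1$, and let $u\in C_c^\infty$. Take $f_1=u(\cdot/\sqrt\kappa)$, take $f_i=v(\cdot/\kappa)$ for the other infinite exponents, and take $f_i=\Psi$ for the $\nu\ge1$ finite exponents. The norms of these functions are finite and independent of $\lambda$. In the integral defining $T_\sigma$, change variables so as to remove the dilations from $\widehat u$ and $\widehat v$. By homogeneity the symbol becomes $\mu(\eta_1,\epsilon_2\eta_2,\dots,\epsilon_n\eta_n)$ with $0<\epsilon_i\le\kappa^{-1/2}$. By dominated convergence, $T_\sigma(f_1,\dots,f_n)(x)\to\Lambda(u)\Psi(x)^\nu$ for every $x$, where
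$$\Lambda(u):=\frac1{(2\pi)^d}\int_{\R^d}\frac{e\cdot\eta}{|\eta|}\,\widehat u(\eta)\,d\eta=c\ \mathrm{p.v.}\!\int_{\R^d}\frac{e\cdot y}{|y|^{d+1}}\,u(y)\,dy,\qquad c\ne0 .$$
Fatou's lemma, in $L^p$ or in $L^{p,\infty}$, gives $|\Lambda(u)|\lesssim\|u\|_\infty\liminf\|T_\sigma\|$ for all $u$. The kernel of $\Lambda$ is not integrable, so $\liminf\|T_\sigma\|=\infty$.
\end{proof}

\section{The study of $\Pi_{M,L}$ with square functions and summation by parts.}\label{sec:parts}

We call a finite sequence $g$ \emph{admissible} if each $g_k$ has spectrum in $\{|\xi|\le2^{k-2}\}$. In the next two statements, $g$ is admissible, $f\in H^r$, and
$$0<q,r\le\infty,\qquad \frac1s:=\frac1q+\frac1r>0 .$$
The first one says that H\"older's inequality may be applied as if (B) were also true for $r=\infty$.

\begin{lem}\label{holder}
Let $\theta\in\s(\R^d)$ have spectrum in $\{|\xi|\le2\}$ and $\int\theta=0$. Then $h_k:=g_k\cdot(\theta_k*f)$ satisfies
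\begin{align}
\|h\|_{L^s(\ell^2)}&\lesssim c_K(\theta)\,\|g\|_{L^q(\ell^\infty)}\|f\|_{H^r},\label{H2}\\
\|h\|_{L^s(\ell^1)}&\lesssim c_K(\theta)\,\|g\|_{L^q(\ell^2)}\|f\|_{H^r}.\label{H1}
\end{align}
\end{lem}

\begin{proof}
For $r<\infty$ this is H\"older's inequality and (B). Let $r=\infty$, so that $s=q<\infty$, and normalize $c_K(\theta)=\|f\|_\infty=1$. Put
$$\tau_k:=1+\sum_{j\ge k}|\theta_j*f|^2,\qquad w(x):=(1+|x|)^{-d-1}.$$
By (D), $\tau_k$ has bounded averages on the cubes of side $2^{-k}$. Hence $w_k*\tau_k\lesssim1$. Also, almost everywhere,
\begin{equation}\label{tele}
\sum_k\frac{|\theta_k*f|^2}{\tau_k^2}\le\sum_k\frac{\tau_k-\tau_{k+1}}{\tau_k\tau_{k+1}}=\sum_k\Big(\frac1{\tau_{k+1}}-\frac1{\tau_k}\Big)\le1 .
\end{equation}
So both estimates hold with $h_k/\tau_k$ in place of $h_k$, by H\"older's inequality in $k$. It remains to remove $\tau_k$.

The function $h_k$ has spectrum in $\{|\xi|\le2^{k+2}\}$. It therefore satisfies the Plancherel--P\'olya inequality
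\begin{equation}\label{PP}
|h_k|^\epsilon\le C_\epsilon\, w_k*|h_k|^\epsilon,\qquad 0<\epsilon<1 .
\end{equation}
To see this, reduce by dilation and translation to $k=0$ and to the point $0$. The Schwartz function $F=h_0\Phi$ has spectrum in $\{|\xi|\le6\}$, so $\|F\|_\infty\lesssim\|F\|_1\le\|F\|_\infty^{1-\epsilon}\int|F|^\epsilon$. Thus $|F(0)|^\epsilon\lesssim\int|F|^\epsilon$, and (\ref{PP}) follows because $\Phi(0)>0$ and $|\Phi|^\epsilon\le C_\epsilon w$.

Fix $0<\delta<\min(1,s)$. By (\ref{PP}) with $\epsilon=\delta/2$, the Cauchy--Schwarz inequality and $\tau_k^\delta\le\tau_k$,
$$|h_k|^\delta\lesssim\big(w_k*|h_k/\tau_k|^\delta\big)\big(w_k*\tau_k^\delta\big)\lesssim M_{HL}\big(|h_k/\tau_k|^\delta\big).$$
Now (E) in $L^{s/\delta}(\ell^{a/\delta})$ gives $\|h\|_{L^s(\ell^a)}\lesssim\|(h_k/\tau_k)_k\|_{L^s(\ell^a)}$ for $a=1,2$.
\end{proof}

The quantity carried through the induction is, for a finite sequence $h$,
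$$[h]_s:=\|h\|_{L^s(\ell^2)}+\Big\|\sup_{N\in\Z}\Big|\sum_{k\le N}h_k\Big|\,\Big\|_s .$$

\begin{prop}\label{step}
Let $\phi\in\s(\R^d)$ have spectrum in $\{|\xi|\le2\}$, and let $h_k:=g_k\cdot(\phi_k*f)$.
\begin{itemize}
\item[(a)] If the spectrum of $\phi$ lies in $\{1/2\le|\xi|\le2\}$, then
$$[h]_s\lesssim c_K(\phi)\,\|g\|_{L^q(\ell^\infty)}\|f\|_{H^r}.$$
\item[(b)] In all cases,
$$[h]_s\lesssim c_K(\phi)\,[g]_q\,\|f\|_{H^r}.$$
\end{itemize}
\end{prop}

\begin{proof}
(a) The spectrum of $h_k$ lies in $\{2^{k-2}\le|\xi|<2^{k+2}\}$. Splitting $g$ into six pieces, we may assume that $g_k=0$ outside one residue class modulo $6$. For $N$ in this class,
$$\sum_{k\le N}h_k=\Phi_{N+2}*\sum_kh_k .$$
So $[h]_s\lesssim\|h\|_{L^s(\ell^2)}$ by (A) and (C), and we conclude by (\ref{H2}).

\smallskip
(b) The bound for $\|h\|_{L^s(\ell^2)}$ follows from H\"older's inequality and (A). For the partial sums, write $\phi=c\,\Phi+\theta$ with $c=\int\phi$. Then $\theta$ is as in Lemma \ref{holder}, and $|c|+c_K(\theta)\lesssim c_K(\phi)$. Let $G_k:=\sum_{j\le k}g_j$. Summing the identity
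$$G_k\cdot(\Phi_k*f)-G_{k-1}\cdot(\Phi_{k-1}*f)=g_k\cdot(\Phi_k*f)+G_{k-1}\cdot(\Psi_k*f)$$
over $k\le N$, we obtain
\begin{equation}\label{abel}
\sum_{k\le N}h_k=\sum_{k\le N}g_k\cdot(\theta_k*f)+c\,G_N\cdot(\Phi_N*f)-c\sum_{k\le N}G_{k-1}\cdot(\Psi_k*f).
\end{equation}
Choose $N_0$ with $g_k=0$ for $k>N_0$. It is enough to bound in $L^s$ the supremum over $N\le N_0$ of each of the three terms. For the first, use (\ref{H1}). For the second, use H\"older's inequality, (A) and $\|G\|_{L^q(\ell^\infty)}\le[g]_q$. For the third, apply (a) to $\Psi$ and to the sequence $(G_{k-1}\mathbf 1_{k\le N_0})_k$, which is admissible.
\end{proof}

\begin{thm}\label{thm:model}
Let $0<p_1,\dots,p_n\le\infty$ with $p_1<\infty$. Then, uniformly in $M$,
$$\|\Pi_{M,L}(f_1,\dots,f_n)\|_p\lesssim\|L\|_\infty\prod_{i=1}^nc_K(\phi^i)\|f_i\|_{H^{p_i}} .$$
\end{thm}

\begin{proof}
Normalize each factor on the right to be $1$. For $0\le j\le n$ put
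$$g^j_k:=L(k)\prod_{i\le j}\phi^i_{k+M_i}*f_i,\qquad\frac1{q_j}:=\sum_{i\le j}\frac1{p_i}.$$
Since $p_1<\infty$, we have $q_j<\infty$ for all $j\ge1$. The spectrum of $g^{j-1}_k$ lies in the ball of radius $\sum_{i<j}2^{k+M_i+1}\le2^{k+M_j-2}$. So $g^{j-1}$ is admissible once it is indexed by $k+M_j$, and this shift of the index changes none of our quasi-norms. Proposition \ref{step} therefore applies to the passage from $g^{j-1}$ to $g^j$, with $(q,r,s)=(q_{j-1},p_j,q_j)$.

Let $l$ be the index in Definition \ref{model}. By H\"older's inequality and (A), $\|g^{l-1}\|_{L^{q_{l-1}}(\ell^\infty)}\lesssim1$. Part (a) gives $[g^l]_{q_l}\lesssim1$. Part (b) then gives $[g^j]_{q_j}\lesssim1$ for $j=l+1,\dots,n$ in turn. Finally $\|\sum_kg^n_k\|_p\le[g^n]_{q_n}$.
\end{proof}

\section{The study of weak type bounds with a Calder\'on--Zygmund decomposition.}\label{sec:weak}

Since strong bounds are available on both sides of $p_i=1$, the weak ones need no information on kernels. The argument below is real interpolation of Hardy spaces, as in \cite{FRS}. Fix $q$ with $d/(d+1)<q<1$.

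\begin{prop}\label{weak}
Let $p<\infty$ and $S:=\{i:p_i=1\}$. Let $U$ be an $n$-linear map from tempered distributions to measurable functions. Suppose that $U$ maps $\prod_iH^{r_i}$ to $L^r$, $1/r=\sum_i1/r_i$, with norm at most $1$, whenever $r_i\in\{q,2\}$ for $i\in S$ and $r_i=p_i$ for $i\notin S$. Then
$$\|U(f_1,\dots,f_n)\|_{p,\infty}\lesssim\prod_{i\in S}\|f_i\|_1\prod_{i\notin S}\|f_i\|_{H^{p_i}} .$$
\end{prop}

\begin{proof}
Let $\|f\|_1=1$ and let $f=g+b$, $b=\sum_Qb_Q$, be its Calder\'on--Zygmund decomposition at height $t>0$. Thus $\|g\|_1\le1$, $\|g\|_\infty\lesssim t$ and $\sum|Q|\le1/t$. Each $b_Q$ is supported in the cube $Q$, has mean zero and satisfies $\|b_Q\|_1\lesssim t|Q|$. We claim that
\begin{equation}\label{split}
\|g\|_{H^2}\lesssim t^{1-1/2},\qquad\|b\|_{H^q}\lesssim t^{1-1/q}.
\end{equation}
The first bound is immediate. For the second, $b_Q^*\lesssim M_{HL}b_Q$, so Kolmogorov's inequality gives $\int_{2Q}(b_Q^*)^q\lesssim|Q|^{1-q}\|b_Q\|_1^q\lesssim t^q|Q|$. Outside $2Q$, the mean zero property gives $b_Q^*(x)\lesssim t\,(|Q|^{1/d}/|x-x_Q|)^{d+1}$, where $x_Q$ is the center of $Q$. As $q(d+1)>d$, we get $\int(b_Q^*)^q\lesssim t^q|Q|$. Since $(b^*)^q\le\sum_Q(b_Q^*)^q$, this proves (\ref{split}).

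Now normalize all the $f_i$, let $\alpha>0$, and decompose each $f_i$, $i\in S$, at height $t=\alpha^p$. Then $U(f_1,\dots,f_n)$ is a sum of $2^{|S|}$ terms $V$. For each of them take $r_i=2$ at the good functions and $r_i=q$ at the bad ones. By (\ref{split}), $\|V\|_r\lesssim t^{1/p-1/r}=\alpha\,t^{-1/r}$. Chebyshev's inequality gives $|\{|V|>2^{-n}\alpha\}|\lesssim t^{-1}=\alpha^{-p}$, and we add these bounds.
\end{proof}

\section{Decomposition of multipliers into model operators.}\label{sec:decomp}

It remains to prove the positive statements of Theorem \ref{main}. Assume first that $p<\infty$.

Condition (\ref{symbol}) is unchanged if all the $\lambda_i$ are multiplied by the same number. If each $|\lambda_i|$ is multiplied by its own factor in $[1/D,D]$, it still holds with constants $D^{2|m|}A_m$. Among the indices with finite exponent, pick one with the largest $|\lambda_i|$ and raise this parameter to $\max_i|\lambda_i|$. Renumber so that this index comes first and $|\lambda_1|\ge\dots\ge|\lambda_n|$. Then replace $\lambda_i$ by $2^{-M_i}$, where $M_i:=\lceil\log_2(1/|\lambda_i|)\rceil+4i$. Altogether we may take $D=2^{4n+1}\kappa(\lambda)$. So it suffices to prove (i) and (ii) when
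\begin{equation}\label{normal}
p_1<\infty,\qquad\lambda_i=2^{-M_i},\qquad M_{i+1}\ge M_i+4,
\end{equation}
with a norm $\lesssim A:=\max_{|m|\le K'}A_m$, for some $K'$ depending only on $d$, $n$ and the exponents.

Put $\chi_k(\xi):=\prod_i\widehat\Phi(2^{-k-M_i}\xi_i)$. For $N\ge1$, let $T^N$ be the multiplier with symbol $(\chi_N-\chi_{-N})\sigma\in C_c^\infty(\R^{dn})$. Its output is the restriction to the diagonal of the convolution of $f_1\otimes\dots\otimes f_n$ with a Schwartz function. Hence it is defined for all tempered distributions $f_i$.

\begin{prop}\label{trunc}
Under (\ref{normal}), and uniformly in $N$ and $M$,
$$\|T^N(f_1,\dots,f_n)\|_p\lesssim A\prod_{i=1}^n\|f_i\|_{H^{p_i}} .$$
\end{prop}

\begin{proof}
We use the Fourier series expansion of Coifman and Meyer \cite{CM}. Fix $k$ and write $\eta_i=2^{-k-M_i}\xi_i$. Changing one factor at a time,
$$\chi_k(\xi)-\chi_{k-1}(\xi)=\sum_{l=1}^n\prod_{i=1}^n\widehat{\phi^{i,l}}(\eta_i),\qquad
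\phi^{i,l}:=\begin{cases}\Phi_{-1}&\text{if } i<l,\\ \Psi&\text{if } i=l,\\ \Phi&\text{if } i>l.\end{cases}$$
Each product is supported in $E:=\{1/2\le\max_i|\eta_i|\le2\}$. Fix a smooth function $\omega$, equal to $1$ on $E$ and compactly supported in $(-\pi,\pi)^{dn}\setminus\{0\}$. By (\ref{symbol}), the derivatives of order at most $K'$ of
$$\eta\mapsto\omega(\eta)\,\sigma(2^{k+M_1}\eta_1,\dots,2^{k+M_n}\eta_n)$$
are $O(A)$. Expanding this smooth function in a Fourier series, we get for $\eta\in E$
$$\sigma(\xi)=\sum_{u\in(\Z^d)^n}L_u(k)\,e^{iu\cdot\eta},\qquad|L_u(k)|\lesssim A(1+|u|)^{-K'},$$
with uniform convergence of all derivatives. Let $\phi^{i,l,u}:=\phi^{i,l}(\cdot+u_i)$. Summing over $k$ gives the pointwise identity
$$T^N(f_1,\dots,f_n)=\sum_{u}\sum_{l=1}^n\ \sum_{-N<k\le N}L_u(k)\prod_{i=1}^n\phi^{i,l,u}_{k+M_i}*f_i .$$
For fixed $u$ and $l$ the inner sum is a model operator, and $c_K(\phi^{i,l,u})\lesssim(1+|u|)^K$. By Theorem \ref{thm:model} its norm is $\lesssim A(1+|u|)^{nK-K'}$. Since $\|\cdot\|_p^{\min(1,p)}$ is subadditive, it suffices to choose $K'$ with $(K'-nK)\min(1,p)>dn$.
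\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
\emph{Cases (i) and (ii).} We work under (\ref{normal}). Proposition \ref{trunc} holds for every choice of exponents of which the first is finite. Together with Proposition \ref{weak}, it shows that the operators $T^N$ satisfy (i) and (ii) with norm $\lesssim A$. They are also uniformly bounded from $(L^{2n})^n$ to $L^2$.

For Schwartz functions, $T^N(f_1,\dots,f_n)\to T_\sigma(f_1,\dots,f_n)$ in $L^2$, by Plancherel's theorem and dominated convergence. Hence $T_\sigma$ extends boundedly from $(L^{2n})^n$ to $L^2$, and the convergence holds for all $f_i\in L^{2n}$. Passing to an almost everywhere convergent subsequence, we obtain (i) and (ii) for $f_i\in F_i\cap L^{2n}$ by Fatou's lemma. This subspace is dense in $F_i$, and is all of $F_i$ when $F_i=L^\infty_c$. The required extension follows.

\smallskip
\emph{Case (iii).} We return to the original $\lambda$. The symbol
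$$\widetilde\sigma(\xi):=\sigma(-\xi_1-\dots-\xi_n,\xi_2,\dots,\xi_n)$$
is the composition of $\sigma$ with a fixed invertible linear map. So it satisfies (\ref{symbol}) for the parameters $(1,\dots,1)$, with constants $O(R(\lambda)^{2|m|})$. For Schwartz functions, a change of variables gives
$$\int T_\sigma(f_1,\dots,f_n)\,a=\int T_{\widetilde\sigma}(a,f_2,\dots,f_n)\,f_1 .$$
By density this holds for all $a,f_i\in L^2\cap L^{2n}$. Let $f_i\in L_c^\infty$, and let $a$ be supported in a cube $Q$, with $\int a=0$ and $|a|\le|Q|^{-1}$. Then $\|a\|_{H^1}\lesssim1$. Case (i) for $\widetilde\sigma$, with exponents $(1,\infty,\dots,\infty)$, bounds the right side by $CR(\lambda)^\beta\prod_i\|f_i\|_\infty$. The supremum of the modulus of the left side, over all such $a$ and $Q$, is comparable to $\|T_\sigma(f_1,\dots,f_n)\|_{BMO}$.
\end{proof}

The paper \cite{B} closes by asking whether one of the conditions a) and b) of Remark \ref{compare} is necessary for uniformity. Theorem \ref{main} shows that the answer is no. For $p<\infty$, the estimates are uniform over a set of parameters $\lambda$ if and only if $\kappa(\lambda)$ is bounded on that set.

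\end{document}
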